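\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\newcommand{\med}{\mathrm{med}}

\title{Selection of Travelling Waves by L\'evy-Driven Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ particles which move as independent L\'evy processes and interact by synchronisation or by a power-of-2 rule, together with a pure-jump model mixing the two. Jonckheere and Shneer showed that the stationary profiles converge to a travelling wave, assuming that stationary regimes exist, are chaotic, and have barycentres obeying a law of large numbers. We remove these assumptions. In the non-lattice case, the stationary profiles are tight if and only if a travelling wave exists. For synchronisation this happens exactly when the driver has an exponential moment on the right, and for the other two mechanisms exactly when first moments are finite. The profiles then converge to the wave of least speed, except for one explicit family of drivers for which that wave need not be unique. For synchronisation this is a strong selection principle, and it rests on a Harnack inequality for eternal solutions of the non-local F-KPP equation. For power-of-2 we also obtain existence and uniqueness of the wave for drivers with jumps of both signs, and its left tail under Cram\'er's condition.
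\end{abstract}

\maketitle

\section{Introduction}

A front made of many interacting particles can be observed in two ways. One may first let the number of particles tend to infinity, which leads to a deterministic equation and to its travelling waves. Or one may let the finite system reach equilibrium and only then increase its size. Whether the second procedure produces a travelling wave, and which one when there are several, is the selection problem brought to prominence by Brunet and Derrida \cite{BD}. Convergence of the speeds is known for many models. Convergence of the profiles, the \emph{strong} selection principle, is known for few models of F-KPP type. It was proved by Berestycki and Tough for the $N$-branching Brownian motion \cite{BT}, following work of Tough on a Fleming--Viot system \cite{Tough}.

We study this question for the systems of Jonckheere and Shneer \cite{JS}. Particles move according to a L\'evy process $\Gamma$ and compare themselves with randomly chosen competitors. Under \emph{synchronisation} a particle moves up to its competitor. Under the \emph{power-of-2} rule it makes an independent jump $X\ge0$ if it is behind. In the \emph{mixed} model, which has no driver, some jumps are free and the others are capped at the competitor.

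The tagged-particle theorem of \cite[Section~2.3]{JS} states that the limit of the stationary profiles is a travelling wave. Besides a continuity condition, it assumes that (i) stationary regimes exist, (ii) they are chaotic with a limiting profile $h$, and (iii) the barycentre satisfies a law of large numbers. Convergence of the profiles is thus a hypothesis, and the theorem does not say which wave $h$ is. Our aim is to prove the convergence, to identify the limit, and to find the exact conditions on $\Gamma$ and $X$ under which this can be done.

\subsection*{Two rigidity principles}

A limit point of the stationary profiles is a random solution of the mean-field equation whose shape is stationary in time. One has to show that such a solution is a travelling wave.

For synchronisation we follow the plan of \cite{BT}: the limit cannot be faster than the minimal speed $c^*$ on average, and it is never slower. In \cite{BT} the second assertion comes from the stretching lemma, a sign-change argument for diffusions which is not available for general jump processes. We replace it by the inequality
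\begin{equation}\label{eq:intro}
u_{t+s}(x+y)\ge u_t(x)\qquad\text{whenever } y\in\supp\Gamma(s)\text{ and } y\le c^*s,
\end{equation}
valid for every solution in survival functions defined for all $t\in\R$ (Proposition~\ref{prop:harnack}). It needs no regularity, no moment condition and no information on the tails of $u$. The proof propagates near-extremality of a ratio, a device familiar from proofs of the Choquet--Deny theorem \cite{CD}. For the Laplacian, differential Harnack inequalities for the F-KPP equation appear in \cite{CLPW}, and eternal solutions have been studied in depth; see \cite{HR,GWZ} and the references there.

The other two mechanisms lead to an order-preserving conservation law. Such an equation contracts $L^1$ distances \cite{CT}, a property exploited for rank-based jumps in \cite{GSS}. When only first moments are finite, two solutions need not be at finite $L^1$ distance. We therefore compare a solution with its own time shift, and two waves with their maximum.

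\subsection*{Main results}

Theorem~\ref{thm:main} states that, for a non-lattice model, three properties are equivalent: an explicit moment condition, the existence of a travelling wave, and tightness of the stationary profiles modulo translations. When they hold, the profiles converge to the unique wave of least speed. The one exception is synchronisation with a driver which, apart from a drift, only jumps downwards and does so at total rate exactly $1$. All limit points are then still waves of least speed, but we show that such waves need not be unique.

For synchronisation the condition is that $\E e^{\theta\Gamma(1)}<\infty$ for some $\theta>0$. Nothing is required of the negative jumps, and the infimum defining $c^*$ need not be attained at an interior point. To our knowledge only the speeds were known to converge, even for Brownian motion \cite{GJM,BS}.

For power-of-2, and more generally for rank-dependent jump rates, the condition is $\E|\Gamma(1)|+\E X<\infty$. The closest earlier result is due to Stolyar \cite{St2}; it requires $\Gamma=0$, $\E X^{2+\eps}<\infty$ and a positive density for $X$. Our theorem includes existence and uniqueness of the wave for drivers with negative jumps, a case left open in \cite{JS}. Proposition~\ref{prop:tail} gives the left tail of that wave under Cram\'er's condition.

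In this generality the wave may have no mean, so the barycentre is not a suitable origin. Theorem~\ref{thm:bary} shows that hypotheses (i)--(iii) of \cite{JS} hold as stated there under a first moment for synchronisation and second moments otherwise. For non-lattice jumps this proves Conjecture~7.1 of \cite{St1} under its original assumption $\E X^2<\infty$.

\subsection*{Organisation}
Section~\ref{sec:mf} describes the models and earlier work, constructs the mean-field flow and states the two theorems. Section~\ref{sec:sync} deals with synchronisation, Section~\ref{sec:cons} with the power-of-2 and mixed mechanisms, and Section~\ref{sec:bary} with the barycentre. Appendix~\ref{app} states three known results used in the proofs.

\section{Particle systems, mean-field limits and travelling waves}\label{sec:mf}

\subsection{The three mechanisms}

Let $\Gamma$ be a L\'evy process with Gaussian variance $\sigma^2$ and L\'evy measure $\Pi$, and put $\kappa(\theta)=\log\E e^{\theta\Gamma(1)}\in(-\infty,\infty]$. Let $X\ge0$ be a random variable with $\Prob(X>0)>0$. No moments are assumed unless stated. Between interactions the particles $\xi_1,\dots,\xi_N$ move as independent copies of $\Gamma$. We write $\xi_{(1)}\ge\dots\ge\xi_{(N)}$ for the ordered positions, $\mu^N_t$ for the empirical measure, and $u^N_t(x)=\mu^N_t((x,\infty))$.

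\begin{example}[Synchronisation, model (S)]
For each ordered pair $i\ne j$, at rate $1/(N-1)$ the position $\xi_i$ is replaced by $\xi_i\vee\xi_j$. Put
\[
v(\theta)=\frac{1+\kappa(\theta)}{\theta},\qquad c^*=\inf_{\theta>0}v(\theta).
\]
We have $c^*>-\infty$, since $v\ge-R$ whenever $\Prob(\Gamma(1)\ge-R)\ge e^{-1}$. The mean-field limit and the convergence of the stationary speeds to $c^*$ were proved in \cite{GJM} for Brownian motion and in \cite{BS} for compound Poisson drivers with positive jumps. Related results on speeds for Brownian systems with rank-based selection are in \cite{Mercer}. Waves for general drivers are constructed in \cite{JS} from the smoothing transform.
\end{example}

\begin{example}[Power-of-2 and rank-dependent rates, model (P)]
The particle of rank $k$ jumps by an independent copy of $X$ at rate $\eta_N(k)\ge0$, ties being broken uniformly at random. We assume that $\eta_N$ is non-decreasing and that $\max_k|\eta_N(k)-\eta(k/N)|\to0$, where $\eta$ is continuous and strictly increasing on $[0,1]$. Power-of-2 is the case $\eta_N(k)=(k-1)/(N-1)$, $\eta(p)=p$. In \cite{JS} a particle always jumps in case of a tie. The two conventions give the same process when $\Gamma(t)$ is atomless for $t>0$, and always give the same atomless waves.

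For $\Gamma=0$, uniqueness and stability of the wave were studied in \cite{GSS}, and existence was proved in \cite{St1} when $\E X^2<\infty$. Convergence of the stationary profiles was proved in \cite{St2} when $\E X^{2+\eps}<\infty$ and $X$ has a density bounded away from zero on compact sets.
\end{example}

\begin{example}[Mixed updates, model (M)]
Here $\Gamma=0$ and $\lambda_1,\lambda_2>0$. Particle $i$ jumps by $X$ at rate $\lambda_1$. At rate $\lambda_2$ it picks $j\ne i$ uniformly and jumps by $\min\{X,(\xi_j-\xi_i)^+\}$. We put $\eta(p)=\lambda_1+\lambda_2p$ and $\eta_N(k)=\eta((k-1)/(N-1))$. The speed and the wave were found in \cite{JS}. For $X\equiv1$ the mean-field equation is the innovation--imitation equation of Henkin and Polterovich \cite{HP}.
\end{example}

Let $\Gamma^+=\Gamma$ in (S). In (P) and (M) let $\Gamma^+$ be the sum of $\Gamma$ and an independent compound Poisson process of rate $1$ with jumps distributed as $X$. The model is \emph{lattice} if there are $d\in\R$ and $\ell>0$ such that $\Gamma^+(t)-dt\in\ell\mathbb Z$ almost surely for all $t$. Model (S) is \emph{exceptional} if, for some $d$, the process $dt-\Gamma(t)$ is compound Poisson with strictly positive jumps and rate exactly $1$. Except in Remark~\ref{rem:lattice}, the model is assumed to be non-lattice.

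\subsection{The mean-field flow}

We identify a probability measure with its right-continuous survival function. Thus $\le$ is the stochastic order, and convergence means weak convergence. Write $\tau_yu=u(\cdot-y)$ and $P_tu(x)=\E u(x-\Gamma(t))$. The mean-field equation is
\begin{equation}\label{eq:mild}
u_t=P_tu_0+\int_0^tP_{t-s}\cR u_s\,ds,\qquad \cR u(x)=\E f\bigl(u(x),u(x-X)\bigr),
\end{equation}
where $f(p,q)$ equals $p(1-p)$ in (S), $\int_p^q\eta$ in (P), and $\eta(p)(q-p)$ in (M).

By Fubini's theorem, for bounded measurable $z,g$ and any $\alpha>0$, the relation $z_t=P_tz_0+\int_0^tP_{t-s}g_s\,ds$ for all $t\ge0$ is equivalent to
\begin{equation}\label{eq:killed}
z_t=e^{-\alpha t}P_tz_0+\int_0^te^{-\alpha(t-s)}P_{t-s}(g_s+\alpha z_s)\,ds\qquad(t\ge0).
\end{equation}

\begin{lemma}[The flow]\label{lem:flow}
For each survival function $u_0$, equation \eqref{eq:mild} has a unique solution $u_t=Q_tu_0$ in survival functions. The semigroup $Q_t$ preserves order and commutes with translations. The measure $Q_tu_0$ is continuous in $t$ and in $u_0$.
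\end{lemma}

\begin{proof}
The function $f$ is Lipschitz, non-decreasing in $q$, and zero at $(0,0)$ and $(1,1)$. For $\alpha$ large, $u\mapsto u+\alpha^{-1}\cR u$ is therefore an order-preserving map on survival functions. Apply Picard iteration to the form \eqref{eq:killed} of the equation. The iterates are survival functions, and they are increasing in $u_0$. They are continuous in $u_0$ by dominated convergence, since weak convergence amounts to almost everywhere convergence of survival functions. They converge uniformly on bounded time intervals, at a rate independent of $u_0$. Uniqueness follows from Gronwall's lemma, and continuity in $t$ from $\|u_{t+s}-P_su_t\|_\infty\le s\|f\|_\infty$.
\end{proof}

A survival function $h$ is a \emph{travelling wave with speed $c$} if $Q_th=\tau_{ct}h$ for all $t\ge0$. This is equivalent to
\begin{equation}\label{eq:fp}
h(x)=\E\bigl[(h+\alpha^{-1}\cR h)(x+cT-\Gamma(T))\bigr],
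\end{equation}
where $T\sim\mathrm{Exp}(\alpha)$ is independent of $\Gamma$. Indeed, let $t\to\infty$ in \eqref{eq:killed} in the moving frame for one direction, and split according to whether $T>t$ for the other. Equation \eqref{eq:fp} is the tagged-particle equation of \cite{JS}, with $\alpha=1$ for synchronisation and power-of-2 and $\alpha=\lambda_1+\lambda_2$ in (M).

\begin{lemma}[Mean-field limit]\label{lem:hydro}
There are $C_t<\infty$ and $\eps_N\to0$, with $\eps_N=O(1/N)$ in \textup{(S)}, such that for every initial configuration $z$ and every $x$,
\[
\E_z\bigl|u^N_t(x)-Q_tu^N_0(x)\bigr|^2\le C_t\bigl(N^{-1}+\eps_N^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $n(x)=Nu^N(x)$. An interaction increases $n(x)$ by at most one. In the three models this happens at the respective rates
\begin{equation}\label{eq:rates}
\frac{n(x)(N-n(x))}{N-1},\qquad
\E\sum_{n(x)<k\le n(x-X)}\eta_N(k),\qquad
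\eta_N\bigl(n(x)+1\bigr)\,\E\bigl[n(x-X)-n(x)\bigr],
\end{equation}
the expectations being over $X$. After division by $N$, each rate equals $\cR u^N(x)+O(\eps_N)$.

Now follow $s\mapsto P_{t-s}u^N_s(x)$ on $[0,t]$. It is the average of $N$ processes with values in $[0,1]$, one for each particle, which are martingales between interactions. Hence
\[
u^N_t(x)=P_tu_0^N(x)+\int_0^tP_{t-s}\cR u^N_s(x)\,ds+O(t\eps_N)+M+M'.
\]
Here $M$ is the compensated sum of the interaction jumps, which have size at most $1/N$ and total rate $O(N)$. The term $M'$ is the average of $N$ martingales generated by the independent drivers. These are orthogonal, and the $i$th is bounded by one plus the number of interactions moving particle $i$. Thus $\E_z(M+M')^2\le C_t/N$. Subtract \eqref{eq:mild} and apply Gronwall's lemma to $\sup_x\|u^N_t(x)-Q_tu^N_0(x)\|_{L^2}$.
\end{proof}

\subsection{From stationary regimes to travelling waves}

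As an origin which requires no moments we take the number $m(\mu)$ defined by
\[
\int\arctan\bigl(x-m(\mu)\bigr)\,\mu(dx)=0,
\]
and we write $\widehat\mu=\tau_{-m(\mu)}\mu$. The map $m$ is continuous, translation equivariant and strictly increasing for the stochastic order. From the definition, for every $\delta>0$ there is $A_\delta<\infty$ such that all survival functions satisfy
\begin{equation}\label{eq:centre}
u\bigl(m(u)-A_\delta\bigr)\ge\tfrac12-\delta,\qquad u\bigl(m(u)+A_\delta\bigr)\le\tfrac12+\delta .
\end{equation}
A \emph{stationary regime} is a version of the system in which the Markov process $\widehat\mu^N_t$ is stationary. The particles are labelled uniformly at random, and $\widehat\mu^N$ stands for $\widehat\mu^N_0$.

\medskip
\noindent\textbf{Condition (H).}
\emph{In \textup{(S)}: $\kappa(\theta)<\infty$ for some $\theta>0$. In \textup{(P)} and \textup{(M)}: $\E|\Gamma(1)|+\E X<\infty$.}
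\medskip

Under (H) we define, in (S), (P) and (M) respectively,
\begin{equation}\label{eq:c}
c=c^*,\qquad c=\E\Gamma(1)+\E X\int_0^1\eta,\qquad c=\frac{\lambda_2\,\E X}{\log(1+\lambda_2/\lambda_1)} .
\end{equation}

\begin{theorem}[Selection of the wave]\label{thm:main}
In each of the three models, assumed non-lattice, the following are equivalent:
\begin{enumerate}
\item[(a)] Condition \textup{(H)} holds;
\item[(b)] there is a travelling wave, with some speed;
\item[(c)] along some sequence $N\to\infty$ there are stationary regimes for which the random measures $\widehat\mu^N$ are tight.
\end{enumerate}
Suppose that these hold. Then the number $c$ in \eqref{eq:c} is the least speed of a travelling wave, and in \textup{(P)} and \textup{(M)} it is the only one. Stationary regimes exist for all large $N$. For any choice of them, $(\widehat\mu^N)$ is tight and every limit point is almost surely a travelling wave with speed $c$.

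If moreover the model is not exceptional, there is exactly one travelling wave $\nu$ with speed $c$ and $m(\nu)=0$, and $\widehat\mu^N\to\nu$ in probability.
\end{theorem}

\begin{theorem}[The view from the barycentre]\label{thm:bary}
Let the model be non-lattice and not exceptional, and assume \textup{(H)}. Assume also that $\E|\Gamma(1)|<\infty$ in \textup{(S)}, and that $\E\Gamma(1)^2+\E X^2<\infty$ in \textup{(P)} and \textup{(M)}. Then $\nu$ has a finite mean. Let $\nu_0$ be its translate with mean zero and let $\bar\xi$ be the barycentre. For any choice of stationary regimes:
\begin{enumerate}
\item[(a)] the empirical measure of $(\xi_i-\bar\xi)_{i\le N}$ converges in probability to $\nu_0$ in the Wasserstein distance $W_1$;
\item[(b)] for each $k$, the law of $(\xi_i-\bar\xi)_{i\le k}$ converges to $\nu_0^{\otimes k}$;
\item[(c)] for each $t$, $\sup_{s\le t}|\bar\xi(s)-\bar\xi(0)-cs|\to0$ in probability.
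\end{enumerate}
\end{theorem}

We end this section with the tools common to the three models. A \emph{stationary profile} is a random probability measure $\mu$ such that $\widehat{Q_t\mu}$ has the law of $\mu$ for all $t\ge0$. A recentred travelling wave is an example. An \emph{eternal solution} is a family $(u_t)_{t\in\R}$ of survival functions with $u_{t+s}=Q_su_t$ for all $t\in\R$ and $s\ge0$.

\begin{lemma}[Limit points]\label{lem:limit}
Consider stationary regimes with $m(\mu^N_0)=0$, and suppose that $\mu^N_0\Rightarrow\mu$ along a subsequence. Then $(\mu^N_0,\mu^N_t)\Rightarrow(\mu,Q_t\mu)$ along this subsequence, and $\mu$ is a stationary profile. Every stationary profile is almost surely the value at time $0$ of an eternal solution.
\end{lemma}

\begin{proof}
For deterministic initial configurations with $\mu^N_0\to\mu$, Lemmas~\ref{lem:flow} and~\ref{lem:hydro} give $\mu^N_t\to Q_t\mu$ in probability. Skorokhod's representation theorem gives the joint convergence, and continuity of $m$ gives stationarity. By Kolmogorov's extension theorem, a stationary profile is distributed as the zeroth term of a sequence $(\mu_k)_{k\in\mathbb Z}$ with $\mu_{k+1}=\widehat{Q_1\mu_k}$. Translate the terms with $k\neq0$ so that $\mu_{k+1}=Q_1\mu_k$, and interpolate with the flow.
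\end{proof}

Attach the clocks and the driver increments to ranks instead of labels, re-sorting whenever a clock rings. The ordered configuration at time $t$ is then a continuous function of the initial one, so the recentred process is Feller. By the Krylov--Bogolyubov theorem, a stationary regime exists as soon as the time-averaged laws of the diameter are tight.

We shall also use Foster's bound in the following form. Let $V,D,E\ge0$ be finite functions of the recentred configuration, with $E$ bounded, and suppose that for all $z$ and $t$,
\begin{equation}\label{eq:foster}
\int_0^t\E_zD(s)\,ds\le V(z)+\int_0^t\E_zE(s)\,ds .
\end{equation}
Then $\E D\le\E E$ in every stationary regime. Indeed, the time average of $\E_z[D\wedge K]$ exceeds that of $\E_zE$ by at most $K\wedge(V(z)/t)$. Integrate in $z$, let $t\to\infty$, and then let $K\to\infty$.

\section{Selection for the synchronisation mechanism}\label{sec:sync}

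Consider the branching process in which particles move as $\Gamma$ and split in two at rate $1$. Start it from one particle at the origin, and let $S_i(t)$ be the positions at time $t$. Conditioning on the first split and comparing with \eqref{eq:killed} gives McKean's formula \cite{MK},
\[
1-Q_tu(x)=\E\prod_i\bigl(1-u(x-S_i(t))\bigr).
\]
With $Z_t(y)=\#\{i:S_i(t)\ge y\}$, it follows that
\begin{equation}\label{eq:mckean}
Q_tu(x+y)\ge\E\bigl[1-(1-p)^{Z_t(y)}\bigr]\qquad\text{whenever }u(x)\ge p .
\end{equation}
As $y\to-\infty$ the right-hand side increases to $\ell_t(p):=pe^t/(1-p+pe^t)$.

\subsection{Eternal solutions}

Let $I(a)=\sup_{\theta\ge0}(\theta a-\kappa(\theta))$. This function is convex and non-decreasing, and $I(a)\le1$ for every real $a\le c^*$. We first bound the rate at which a solution can decay along a line of slope $a$.

\begin{lemma}\label{lem:slow}
Let $s>0$, $a\in\R$ and $\eps>(I(a)-1)^+$. There are a multiple $r>0$ of $s$ and $p_0>0$ such that, for all $u$, $x$ and $n\ge1$,
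\[
Q_{nr}u(x+anr)\ge p_0\,e^{-\eps nr}\,u(x).
\]
\end{lemma}

\begin{proof}
By Cram\'er's theorem (A2), we can choose $r$ with
$\E Z_r(ar)=e^r\,\Prob(\Gamma(r)\ge ar)>e^{-\eps r}$.
The increasing function $g(p)=\E[1-(1-p)^{Z_r(ar)}]$ has derivative $\E Z_r(ar)$ at $0$. Hence $g(p)\ge e^{-\eps r}(p\wedge p_0)$ for some $p_0\in(0,1)$. Iterating \eqref{eq:mckean} gives the lower bound $e^{-\eps nr}(u(x)\wedge p_0)$.
\end{proof}

\begin{proposition}[Harnack inequality]\label{prop:harnack}
Let $u$ be an eternal solution and $s>0$. If $y_0\in\supp\Gamma(s)$ and $y_0\le c^*s$, then $u_{t+s}\ge\tau_{y_0}u_t$ for all $t\in\R$. The case $c^*=\infty$ is allowed.
\end{proposition}

\begin{proof}
Fix $y<y_0$ and let $\tilde u_t(x)=u_{t-s}(x-y)$, which is another eternal solution. By right-continuity it suffices to show that $\tilde u\le u$. Since
\[
u_t\ge P_su_{t-s}\ge\Prob(\Gamma(s)\ge y)\,\tilde u_t ,
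\]
there is a least $K<\infty$ such that $\tilde u\le Ku$ on $\R^2$. Suppose that $K>1$, and fix $K'\in(1,K)$.

\smallskip
\emph{Step 1: a window.} There is $y'\ge y_0$ such that
\begin{equation}\label{eq:window}
\rho:=\Prob\bigl(y\le\Gamma(s)\le y'\bigr)>0,\qquad I(y'/s)<1+s^{-1}\log K'.
\end{equation}
If $\Gamma(s)\le y_0$ almost surely, take $y'=y_0$. Otherwise $I$ is finite near $y_0/s$, hence continuous there, and any $y'>y_0$ close to $y_0$ will do.

\smallskip
\emph{Step 2: a supersolution.} The function $z=Ku-\tilde u\ge0$ satisfies \eqref{eq:mild} with source term
\[
Ku(1-u)-\tilde u(1-\tilde u)=z\,(1-\tilde u-Ku)+K(K-1)u^2\ge-Kz .
\]
Formula \eqref{eq:killed} with $\alpha=K$ therefore gives
\begin{equation}\label{eq:super}
z_t(x)\ge e^{-Ks}\,\E z_{t-s}(x-\Gamma(s)).
\end{equation}

\smallskip
\emph{Step 3: propagation into the past.} Call $(t,x)$ \emph{$\delta$-extremal} if $u_t(x)>0$ and $z_t(x)\le\delta u_t(x)$. By minimality of $K$, such points exist for every $\delta>0$. Put $\Lambda=e^{Ks}/\rho$, and let $(t,x)$ be $\delta$-extremal with $\delta\le K-K'$. By \eqref{eq:super} there is $\zeta\in[y,y']$ with $z_{t-s}(x-\zeta)\le\Lambda\delta\,u_t(x)$. By monotonicity,
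\[
u_{t-s}(x-\zeta)\ge\tilde u_t(x)\ge(K-\delta)\,u_t(x)\ge K'u_t(x).
\]
Thus $(t-s,x-\zeta)$ is $\Lambda\delta$-extremal. Start from a $(K-K')\Lambda^{-n}$-extremal point $(t,x)$ and repeat this $n$ times. Using monotonicity once more, we obtain
\[
u_{t-ns}(x-ny')\ge(K')^n\,u_t(x)>0 .
\]

By \eqref{eq:window}, Lemma~\ref{lem:slow} applies with $a=y'/s$ and some $\eps<s^{-1}\log K'$. It yields $1\ge p_0e^{-\eps ns}(K')^n$ for infinitely many $n$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:periods}
If $c^*<\infty$, the set $\mathcal S=\{s>0:c^*s\in\supp\Gamma(s)\}$ generates a dense subgroup of $\R$.
\end{lemma}

\begin{proof}
We use (A1). If $\Gamma$ has unbounded variation, then $\mathcal S=(0,\infty)$. Otherwise $\mathcal S=\{s>0:(c^*-d)s\in\Sigma\}$, which is again $(0,\infty)$ if $c^*=d$. If $c^*>d$, then $\Sigma$ contains some $j>0$, for otherwise $\kappa(\theta)\le d\theta$ and $c^*\le d$. Each $x\in\Sigma$ is then a difference $(x+nj)-nj$ of positive elements of $\Sigma$, so these elements generate a dense group. If $c^*<d$, then $\Sigma$ contains some $j<0$, for otherwise $\kappa(\theta)\ge d\theta$, and the same argument applies to the negative elements.
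\end{proof}

\subsection{The speed of the finite system}

With arbitrary negative jumps, the displacement of the finite system need not be integrable. We bound its truncated mean instead. Write $m_t=m(\mu^N_t)$.

\begin{proposition}[Upper bound on the speed]\label{prop:speed}
Assume \textup{(H)} and let $s>0$. There is $C>0$ such that, for any choice of stationary regimes and every $K>0$, the increment $Y^N=m_s-m_0$ satisfies
\[
\limsup_{N\to\infty}\E\bigl[(Y^N\vee(-C))\wedge K\bigr]\le c^*s .
\]
\end{proposition}

\begin{proof}
Put $Y_k=m_{(k+1)s}-m_{ks}$, $M_t=\max_i\xi_i(t)$, $n=\lfloor\sqrt N\rfloor$ and $L=(\log N)^2$.

\smallskip
\emph{Step 1: large retreats are rare.} Choose $\delta>0$ with $\ell_s(\frac12-\delta)>\frac12+2\delta$. By \eqref{eq:centre} and \eqref{eq:mckean} there is $R$ such that, for every configuration,
\[
Q_su^N_0(m_0-A_\delta-R)\ge\tfrac12+2\delta .
\]
By Lemma~\ref{lem:hydro}, $u^N_s(m_0-A_\delta-R)>\frac12+\delta$ outside an event of probability $O(1/N)$. In that case \eqref{eq:centre} gives $Y_0\ge-C$, with $C=2A_\delta+R$. Hence, with probability tending to one, $Y_k\ge-C$ for all $k<n$.

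\smallskip
\emph{Step 2: the leader is not too fast.} Each particle is contacted at total rate $1$, so
\begin{equation}\label{eq:first}
\E_z\sum_ie^{\theta\xi_i(t)}\le e^{t\theta v(\theta)}\sum_ie^{\theta z_i}.
\end{equation}
Given $c'>c^*$, choose $\theta$ with $v(\theta)<c'$. Markov's inequality gives
\[
\Prob(M_{ns}>M_0+c'ns)\le Ne^{-\theta(c'-v(\theta))ns}\to0 .
\]

\smallskip
\emph{Step 3: the bulk catches up with the leader.} Fix $\eps\in(0,\frac14)$. We claim that there is $C'$ such that, with probability at least $1-4\eps-o(1)$,
\begin{equation}\label{eq:catch}
m_{k_0s}\ge M_0-C'L\qquad\text{for some integer }0\le k_0\le L/s+1 .
\end{equation}
Choose $R'$ with $\Pi((-\infty,-R'))\le\eps$, and mark one leading particle at time $0$. A particle becomes marked when it contacts a marked particle. It loses its mark when its driver makes a jump below $-R'$.

When $j\le3N/4$ particles are marked, their number increases at rate at least $j/4$ and decreases at rate at most $\eps j$. The linear birth-and-death process with these rates survives with probability $1-4\eps$, and then grows exponentially. So, with probability at least $1-4\eps-o(1)$, the number of marks first reaches $3N/4$ at a time $\tau\le L$.

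Let $W_t$ be the sum of $e^{-(\xi_i(t)-M_0)}$ over the marked particles. A newly marked particle is at least as high as the one it contacted. The driver stripped of its jumps below $-R'$ has finite negative exponential moments. Hence $e^{-C_1t}W_t$ is a supermartingale for some $C_1>0$, with $W_0=1$. With probability at least $1-1/N$, all marked particles therefore stay above $M_0-C_1L-\log N$ up to time $L$.

Let $k_0s$ be the first multiple of $s$ after $\tau$, and choose $R''$ with $\Prob(\inf_{t\le s}\Gamma(t)>-R'')>8/9$. Interactions only move particles up. By the strong Markov property and the law of large numbers, outside an event of vanishing probability, more than $2N/3$ particles are above $M_0-C_1L-\log N-R''$ at time $k_0s$. Now \eqref{eq:centre} gives \eqref{eq:catch}.

\smallskip
\emph{Step 4: averaging.} The variables $\tilde Y_k=(Y_k\vee(-C))\wedge K$ are bounded and identically distributed. On the intersection of the three events above, since $m_t\le M_t$,
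\[
\sum_{k<n}\tilde Y_k\le k_0K+m_{ns}-m_{k_0s}\le c'ns+O(L).
\]
Divide by $n$ and take expectations. Then let $N\to\infty$, $\eps\to0$ and $c'\downarrow c^*$.
\end{proof}

\begin{lemma}[Existence and tightness]\label{lem:tightS}
A stationary regime exists for every $N\ge2$. Under \textup{(H)}, $(\widehat\mu^N)$ is tight for any choice of stationary regimes.
\end{lemma}

\begin{proof}
Extend the clocks and drivers to negative times, and let $r$ be the least integer such that every ordered pair interacts during $[t-r,t]$. On $\{r\le t\}$ we have $\xi_i(t)=\max_j(\xi_j(t-r)+g_{ij})$, where the $g_{ij}$ are finite and determined by the clocks and driver increments on $[t-r,t]$. The diameter at time $t$ is then at most $\max g_{ij}-\min g_{ij}$. The law of $(r,g)$ does not depend on $t$. So the diameter is tight as $t\to\infty$, and a stationary regime exists.

Fix $\delta\in(0,\frac13)$. By \eqref{eq:mckean} there are $s$ and $R$ such that $u(x)\ge\delta$ implies $Q_su(x-R)\ge1-\delta/2$. By Lemma~\ref{lem:hydro}, from any configuration with $u^N_0(x)\ge\delta$ we get $u^N_s(x-R)>1-\delta$ with probability $1-O(1/N)$. Apply this first with $x=m_0+A$ and then with $x=m_0-A_{1/6}$, and use \eqref{eq:centre}. This shows that both
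\[
\Prob\bigl(u^N_0(m_0+A)\ge\delta\bigr)\qquad\text{and}\qquad\Prob\bigl(u^N_s(m_s-A)\le1-\delta\bigr)
\]
are at most $\Prob(Y^N\ge A-R-A_{1/6})+O(1/N)$. By Proposition~\ref{prop:speed} and Markov's inequality,
\[
\limsup_N\Prob(Y^N\ge K)\le\frac{c^*s+C}{K+C}.
\]
So the mean measures $\E\widehat\mu^N$ are tight, which proves the lemma.
\end{proof}

\subsection{The minimal wave}

\begin{lemma}[Uniqueness]\label{lem:uniqS}
Under \textup{(H)}, if the model is not exceptional, any two travelling waves with speed $c^*$ are translates of each other.
\end{lemma}

\begin{proof}
Put $B=c^*T-\Gamma(T)$ with $T\sim\mathrm{Exp}(1)$. By \eqref{eq:fp}, the distribution function of such a wave satisfies $F(x)=\E F(x+B)^2$. The function $v$ is lower semicontinuous and $v(0+)=\infty$.

Suppose first that $v$ attains its infimum, and let $\gamma$ be the least minimiser. We have $\E e^{-\theta B}=1/(1+\theta c^*-\kappa(\theta))$, read as $\infty$ if the denominator is not positive. This equals $\frac12$ at $\gamma$ and exceeds $\frac12$ on $[0,\gamma)$. Since the model is non-lattice, $B$ is not carried by any $\ell\mathbb Z$. The theorem of Alsmeyer, Biggins and Meiners (A3) now gives the result, as anticipated in \cite{JS}.

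Otherwise $c^*=\lim_{\theta\to\infty}\kappa(\theta)/\theta$, which is the essential supremum of $\Gamma(1)$. Then $c^*t-\Gamma(t)$ is a subordinator whose Laplace exponent $c^*\theta-\kappa(\theta)$ is less than $1$. It is therefore compound Poisson, with jumps $J>0$ and rate $\lambda\le1$, and $\lambda<1$ by assumption. The wave equation reads
\begin{equation}\label{eq:standing}
h(x)\bigl(h(x)-1+\lambda\bigr)=\lambda\,\E h(x+J),
\end{equation}
so $h$ takes its values in $\{0\}\cup[1-\lambda,1]$. Translate two waves $h_1,h_2$ so that both are positive exactly on $(-\infty,0)$, and put $K=\sup_{x<0}h_1/h_2<\infty$. By \eqref{eq:standing},
\[
h_1(h_1-1+\lambda)\le Kh_2(h_2-1+\lambda).
\]
Along a sequence on which $h_1/h_2\to K$ and $h_2\to p>0$, this gives $Kp\le p$. Thus $h_1\le h_2$, and by symmetry $h_1=h_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for model \textup{(S)}]
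By Lemma~\ref{lem:limit}, each of (b) and (c) provides an eternal solution $u$. If (H) fails, then $c^*=\infty$ and $\supp\Gamma(1)$ is unbounded above. Proposition~\ref{prop:harnack} then gives $u_1\ge\tau_{y_0}u_0$ for arbitrarily large $y_0$. So $u_1\equiv1$, which is not a survival function. Hence each of (b) and (c) implies (a).

Assume (a). Lemma~\ref{lem:tightS} gives existence, tightness and (c). Let $\mu$ be a limit point and $s\in\mathcal S$. By Lemma~\ref{lem:limit} and Proposition~\ref{prop:harnack}, $Q_s\mu\ge\tau_{c^*s}\mu$ almost surely. In particular $Y:=m(Q_s\mu)-m(\mu)\ge c^*s$. On the other hand $Y^N\Rightarrow Y$ along the subsequence, so Proposition~\ref{prop:speed} gives $\E[Y\wedge K]\le c^*s$ for all $K>0$. Hence $Y=c^*s$ almost surely. Since $m$ is strictly increasing, $Q_s\mu=\tau_{c^*s}\mu$ almost surely.

Apply this to a countable dense subset of $\mathcal S$. By Lemma~\ref{lem:periods}, the continuous function $t\mapsto\tau_{-c^*t}Q_t\mu$ almost surely has arbitrarily small periods, so it is constant. Thus $\mu$ is almost surely a travelling wave with speed $c^*$, and (b) holds. Proposition~\ref{prop:harnack}, applied to a wave and to one $s\in\mathcal S$, shows that no wave is slower. The last assertion of the theorem follows from Lemma~\ref{lem:uniqS}.
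\end{proof}

\begin{remark}[Lattice drivers]\label{rem:lattice}
The non-lattice assumption cannot be dropped. Suppose that $\Gamma(t)-dt\in\ell\mathbb Z$ and that $c^*$ is finite and different from $d$. Then $B$ has a density, and so has every wave with speed $c^*$. There are, however, stationary regimes in which all particles lie on a translate of $\ell\mathbb Z$, and their limit points have the same property. The proof above still shows that these limit points satisfy $Q_s\mu=\tau_{c^*s}\mu$ for $s\in\mathcal S$.
\end{remark}

\begin{remark}[Exceptional drivers]\label{rem:exc}
Uniqueness can fail in the exceptional case. Let $\Gamma$ be the compound Poisson process jumping by $-1$ and by $-\sqrt2$, each at rate $\frac12$. Then $c^*=0$, and \eqref{eq:standing} reads $h=\Theta h$, where
\[
\Theta h=\bigl(\tfrac12h(\cdot+1)+\tfrac12h(\cdot+\sqrt2)\bigr)^{1/2}.
\]
Let $a>0$ be continuous and $1$-periodic, with $a(x)2^x$ increasing, and put $\bar h(x)=\exp(-a(x)2^x)$. Since $\bar h(\cdot+1)=\bar h^2$, we have $\Theta\bar h\le\bar h$ and $\Theta(\bar h/2)\ge\bar h/2$. So $\Theta^n\bar h$ decreases to a non-increasing fixed point between $\bar h/2$ and $\bar h$. Its limit at $-\infty$ must be $1$, and its right-continuous version $h$ is a wave. As $-2^{-x}\log h(x)-a(x)\to0$ at $+\infty$, a constant and a non-constant $a$ give minimal waves which are not translates of each other.
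\end{remark}

\section{The power-of-2 and mixed mechanisms}\label{sec:cons}

\subsection{A conservation law}

In (P) put $w=u$ and $\beta(p)=\int_0^p\eta$. In (M) we use the primitive of $1/\eta$, as in the theory of Henkin and Polterovich \cite{HP}. Put
\[
c_0=\Bigl(\int_0^1\frac{dq}{\eta(q)}\Bigr)^{-1},\qquad b(p)=c_0\int_0^p\frac{dq}{\eta(q)},\qquad w=b(u),\qquad\beta=c_0\,b^{-1},
\]
where $b^{-1}$ is the inverse function. Since $\Gamma=0$ in (M), the chain rule applies to \eqref{eq:mild}. In both models $w$ is a survival function, and it solves \eqref{eq:mild} with reaction term
\begin{equation}\label{eq:conslaw}
\E\beta\bigl(w(x-X)\bigr)-\beta\bigl(w(x)\bigr).
\end{equation}
The function $\beta$ is strictly increasing, vanishes at $0$, and is Lipschitz with constant $\bar\eta=\eta(1)$. The bijection $u\mapsto w$ commutes with translations, so it preserves travelling waves and stationarity of the shape. In this subsection $Q_t$ denotes the flow of $w$.

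\begin{proposition}[Necessity of first moments]\label{prop:nec}
If there is a stationary profile, then \textup{(H)} holds.
\end{proposition}

\begin{proof}
Let $\pi_t$ and $\rho_t$ be the measures with tail functions $Q_tw$ and $\beta(Q_tw)$. Then $\rho_t\le\bar\eta\,\pi_t$ as measures, and $\rho_t$ has mass $\beta(1)$. For $L\ge1$ let
\[
g(x)=L\bigl(1-e^{-\sqrt{1+x^2}/L}\bigr),\qquad V(t)=\frac12\iint g(x-y)\,\pi_t(dx)\pi_t(dy).
\]
The generator of the difference of two independent drivers is
\begin{equation}\label{eq:sym}
\mathcal Ag(x)=\sigma^2g''(x)+\int\bigl[g(x+y)+g(x-y)-2g(x)\bigr]\,\Pi(dy),
\end{equation}
and the equation for $w$ gives
\[
V'(t)=\frac12\iint\mathcal Ag(x-y)\,\pi_t(dx)\pi_t(dy)+\iint\E\bigl[g(x-y+X)-g(x-y)\bigr]\rho_t(dx)\pi_t(dy).
\]
Both $V$ and $V'$ are bounded functions of the shape of $Q_tw$. Stationarity therefore gives $\E V'(0)=0$.

We have $|g''|\le1$ and $|g(x+y)-g(x)|\le|y|\wedge L$. For $|x|\le A$ we also have
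\[
g(x+y)-g(x)\ge\tfrac12(|y|\wedge L)-2A-1 .
\]
With $p=\E\,\pi_0^{\otimes2}(|x-y|>A)$, it follows that
\[
0\ge\frac{1-3p}{2}\int_{|y|>1}(|y|\wedge L)\,\Pi(dy)+\frac{\beta(1)-3\bar\eta p}{2}\,\E[X\wedge L]-C_A,
\]
where $C_A$ does not depend on $L$. Choose $A$ so that both coefficients are positive, and let $L\to\infty$.
\end{proof}

Assume (H) for the rest of the section. The function \eqref{eq:conslaw} is non-negative with integral $\beta(1)\E X$, and $P_tw-w$ is integrable with integral $\E\Gamma(t)$. Hence, for \emph{every} survival function $w$,
\begin{equation}\label{eq:conserve}
\|Q_tw-w\|_{L^1}\le\E|\Gamma(t)|+t\beta(1)\E X,\qquad\int(Q_tw-w)\,dx=ct,
\end{equation}
with $c$ as in \eqref{eq:c}. In particular every travelling wave has speed $c$.

\begin{lemma}[Strong comparison]\label{lem:strong}
If $Q_1(w_1\vee w_2)=Q_1w_1\vee Q_1w_2$, then $w_1\le w_2$ or $w_2\le w_1$.
\end{lemma}

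\begin{proof}
Put $w=w_1\vee w_2$, $y_i(t)=Q_tw-Q_tw_i$ and $g_i(t)=\beta(Q_tw)-\beta(Q_tw_i)$. Then $0\le g_i\le\bar\eta\,y_i$, and $g_i$ is positive exactly where $y_i$ is. By \eqref{eq:killed} with $\alpha=\bar\eta$,
\[
y_i(t,x)\ge e^{-\bar\eta t}\,\E y_i\bigl(0,x-\Gamma(t)\bigr)+\int_0^te^{-\bar\eta(t-s)}\,\E g_i\bigl(s,x-\Gamma(t-s)-X\bigr)\,ds .
\]
Suppose that $w_1$ and $w_2$ are not ordered. By right-continuity each $y_i(0)$ is positive on some open interval $I_i$. Induction on $n$ shows that $y_i(t,x)>0$ whenever $t>0$ and
\[
\Prob\bigl(x-\Gamma(t)-X_1-\dots-X_n\in I_i\bigr)>0 ,
\]
the $X_j$ being independent copies of $X$. So $y_i(1)>0$ on $I_i+\supp\Gamma^+(1)$. By (A1) these two sets intersect. At a common point $Q_1w>Q_1w_1\vee Q_1w_2$, a contradiction.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
Every stationary profile is almost surely a travelling wave. Any two travelling waves are translates of each other.
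\end{proposition}

\begin{proof}
Fix $s>0$, and put $w^s=\tau_{-cs}Q_sw$ and $\Delta(w)=\int(w\vee w^s-w)\,dx$. The functional $\Delta$ is translation invariant, and it is bounded by \eqref{eq:conserve}. By \eqref{eq:conserve} and order preservation,
\[
\Delta(w)=\int\bigl(Q_1(w\vee w^s)-Q_1w\bigr)\,dx\ge\int\bigl(Q_1w\vee Q_1w^s-Q_1w\bigr)\,dx=\Delta(Q_1w).
\]
For a stationary profile the two sides have the same law, so equality holds almost surely. The integrands are right-continuous, so they coincide, and Lemma~\ref{lem:strong} shows that $w$ and $w^s$ are ordered. But $\int(w^s-w)\,dx=0$ by \eqref{eq:conserve}, so $w^s=w$. Almost surely this holds for all rational $s$, hence for all $s$.

Now let $w_1,w_2$ be waves and $w=w_1\vee w_2$. Then $Q_1w\ge Q_1w_1\vee Q_1w_2=\tau_cw$, while $\int(Q_1w-\tau_cw)\,dx=0$ by \eqref{eq:conserve}. By Lemma~\ref{lem:strong}, $w_1$ and $w_2$ are ordered. The same holds for $w_1$ and every translate of $w_2$. So the sets $\{a:\tau_aw_2\le w_1\}$ and $\{a:\tau_aw_2\ge w_1\}$ cover $\R$. They are closed and neither is all of $\R$, so they intersect.
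\end{proof}

\subsection{A Lyapunov function}

Give the particle of rank $k$ a weight $\omega_k$, with $\sum_k\omega_k=1$. We take $\omega_k=1/N$ in (P) and $\omega_k$ proportional to $1/\eta_N(k)$ in (M). In both cases $N\omega_k$ is bounded above and below. Put $\med=\xi_{(\lceil N/2\rceil)}$.

Let $\phi\ge0$ be even, convex and $C^2$, with $\phi''$ bounded. Assume either that $\phi'$ is bounded or that $\E\Gamma(1)^2+\E X^2<\infty$. With $\mathcal A$ as in \eqref{eq:sym}, the function
\[
e_\phi(x)=\E\bigl[\phi(x+X)-\phi(x)-X\phi'(x)\bigr]+\mathcal A\phi(x)
\]
is non-negative and bounded.

\begin{lemma}\label{lem:lyap}
There are $N_0$, $\delta_0>0$ and $C$, independent of $\phi$, such that for $N\ge N_0$ inequality \eqref{eq:foster} holds with
\begin{gather*}
V=\frac12\sum_{k,l}\omega_k\omega_l\,\phi(\xi_{(k)}-\xi_{(l)}),\qquad
D=\delta_0\int\phi'(|x-\med|)\,\mu^N(dx),\\
E=C\iint e_\phi(x-y)\,\mu^N(dx)\mu^N(dy).
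\end{gather*}
\end{lemma}

\begin{proof}
Since $V\ge0$, Dynkin's formula and localisation reduce the claim to showing that the drift of $V$ is at most $E-D$. The drivers are present only in (P), where they contribute $(2N^2)^{-1}\sum_{i\ne j}\mathcal A\phi(\xi_i-\xi_j)$. This is absorbed in $E$.

Let $w^N$ be the survival function of $\sum_k\omega_k\delta_{\xi_{(k)}}$. An interaction adds to $w^N$ a compactly supported function $g\ge0$. Integrating by parts, it changes $V$ by
\[
\int g(x)\sum_l\omega_l\,\phi'(x-\xi_{(l)})\,dx-\frac12\iint\phi''(x-y)\,g(x)g(y)\,dx\,dy .
\]
We may drop the double integral, which is non-negative. By \eqref{eq:rates}, in both models the mean rate of increase of $w^N(x)$ due to interactions is
\[
\sum_k\omega_k\,\eta_N(k)\,\Prob\bigl(\xi_{(k)}\le x<\xi_{(k)}+X\bigr).
\]
In (M) this uses the fact that $\omega_k\eta_N(k)$ does not depend on $k$. With $d_{kl}=\xi_{(k)}-\xi_{(l)}$, the interactions therefore contribute at most
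\[
\sum_{k,l}\omega_k\omega_l\,\eta_N(k)\,\E\bigl[\phi(d_{kl}+X)-\phi(d_{kl})\bigr].
\]
As $\phi'$ is odd, up to a term absorbed in $E$ this equals
\[
-\E X\sum_{k<l}\omega_k\omega_l\bigl(\eta_N(l)-\eta_N(k)\bigr)\,\phi'(d_{kl}).
\]

Every summand here is non-negative. Pair each $k\le\lceil N/2\rceil$ with all $l\ge3N/4$, for which $d_{kl}\ge\xi_{(k)}-\med$. Pair each $l\ge\lceil N/2\rceil$ with all $k\le N/4$, for which $d_{kl}\ge\med-\xi_{(l)}$. No pair is used more than twice. For large $N$, the difference $\eta_N(l)-\eta_N(k)$ is bounded away from zero on these pairs, because $\eta$ is strictly increasing. So the last display is at most $-D$ for a suitable $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for models \textup{(P)} and \textup{(M)}]
By Lemma~\ref{lem:limit} and Proposition~\ref{prop:nec}, each of (b) and (c) implies (a). Assume (a), and take $\phi(x)=\sqrt{R^2+x^2}$ in Lemma~\ref{lem:lyap}. Then $\phi'\ge1/\sqrt2$ on $[R,\infty)$, and
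\[
\sup e_\phi\le\eps(R):=\E\Bigl[\frac{X^2}{R}\wedge2X\Bigr]+\frac{\sigma^2}{R}+\int\Bigl(\frac{y^2}{R}\wedge2|y|\Bigr)\Pi(dy)\xrightarrow[R\to\infty]{}0 .
\]
By \eqref{eq:foster}, the time averages of $\E_z\mu^N_t(|x-\med|\ge R)$ have upper limit at most $C'\eps(R)$. For fixed $N\ge N_0$ each particle has mass $1/N$. So the time-averaged laws of the diameter are tight, and a stationary regime exists.

In any stationary regime, Foster's bound gives
\[
\E\mu^N(|x-\med|\ge R)\le C'\eps(R),
\]
uniformly in $N\ge N_0$. The measures centred at $\med$ are thus tight. Since recentring is continuous, $(\widehat\mu^N)$ is tight too, which gives (c). Lemma~\ref{lem:limit} and Proposition~\ref{prop:rigid} now give (b) and all remaining assertions.
\end{proof}

\subsection{The left tail for drivers with negative jumps}

Consider power-of-2 itself, so that $\eta(p)=p$ and $c=\E\Gamma(1)+\E X/2$. Let $h$ be the wave and $F=1-h$. Put $Y=\Gamma(T)-cT$ and $\zeta=X+Y$, where $T\sim\mathrm{Exp}(1)$ and $X,T,\Gamma$ are independent. The equation $\E e^{-\gamma\zeta}=1$ reads
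\[
\gamma c+\kappa(-\gamma)=1-\E e^{-\gamma X}.
\]
This is the criticality relation which \cite{JS} expresses through ladder heights. The corresponding tail was determined there when $\Gamma$ has no negative jumps.

\begin{proposition}[Left tail]\label{prop:tail}
Suppose that $\gamma>0$ satisfies $\E e^{-\gamma\zeta}=1$ and that $d_\gamma:=-\E[\zeta e^{-\gamma\zeta}]<\infty$. Then $F(x)\sim Ce^{\gamma x}$ as $x\to-\infty$, where
\[
C=\frac{1-\E e^{-\gamma X}}{2d_\gamma\,\E e^{-\gamma X}}\int e^{-\gamma y}F(y)^2\,dy\in(0,\infty).
\]
\end{proposition}

\begin{proof}
By strict convexity, $d_\gamma>0$ and $\E e^{-\theta\zeta}<1$ for $0<\theta<\gamma$. Fix $\theta\in(\gamma/2,\gamma)$. By \eqref{eq:fp}, the wave is invariant for the Markov kernel $\mathsf P$ which moves from $x$ to $x+X+Y$ with probability $(h(x)+h(x-))/2$, and to $x+Y$ otherwise. This probability tends to $1$ as $x\to-\infty$. So $V(x)=e^{-\theta x}$ satisfies $\mathsf PV\le\rho V+C_1$ for some $\rho<1$. Hence $V$ is integrable under the wave, and $F(x)=O(e^{\theta x})$.

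Put $q(x)=\frac12\bigl(F(x)^2-\E F(x-X)^2\bigr)\ge0$. Equation \eqref{eq:fp} becomes the renewal equation
\[
F(x)=\E F(x-\zeta)+\E q(x-Y).
\]
Since $\E\zeta=\E X/2>0$, the random walk $(\zeta_n)$ with steps distributed as $\zeta$ tends to $+\infty$, and $\E F(x-\zeta_n)\to0$. Iterating and tilting by $e^{-\gamma\zeta_n}$, we find
\[
e^{-\gamma x}F(x)=\sum_{n\ge0}\widetilde\E\,r(x-\zeta_n),\qquad r(x)=e^{-\gamma x}\,\E q(x-Y).
\]
Under $\widetilde\E$ the steps are non-arithmetic with mean $-d_\gamma$. The function $e^{-\gamma x}q(x)$ decays exponentially at both ends, because $q\le F^2$ and $2\theta>\gamma$. The function $r$ is its convolution with a finite measure of mass $\E e^{-\gamma Y}=1/\E e^{-\gamma X}$, and $r$ is almost everywhere continuous. So $r$ is directly Riemann integrable. The renewal theorem on the line \cite[Section~XI.9]{Feller} gives the limit $d_\gamma^{-1}\int r=C$ as $x\to-\infty$.
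\end{proof}

\section{The barycentre}\label{sec:bary}

\begin{proof}[Proof of Theorem~\ref{thm:bary}]
Write $\gamma_1=\E\Gamma(1)$. The main point is that, for every $\eps>0$,
\begin{equation}\label{eq:ui}
\lim_{R\to\infty}\limsup_{N\to\infty}\Prob\Bigl(\int(|x|-R)^+\,\widehat\mu^N(dx)>\eps\Bigr)=0 .
\end{equation}

\smallskip
\emph{Step 1: proof of \eqref{eq:ui} in model \textup{(S)}.} The drift of $\bar\xi$ is $\gamma_1+G$, where
\[
G=\frac1{N(N-1)}\sum_{i\ne j}(\xi_j-\xi_i)^+=\frac N{N-1}\int u^N(1-u^N)\,dx .
\]
Let $v(\theta)<\infty$ and $\Phi=\theta^{-1}\log\sum_ie^{\theta\xi_i}\ge\bar\xi$. By \eqref{eq:first} and Jensen's inequality, $\E_z\Phi(t)\le\Phi(z)+tv(\theta)$. So \eqref{eq:foster} holds with $V=\Phi-\bar\xi$, $D=G$ and $E=v(\theta)-\gamma_1$. Optimising in $\theta$ gives $\E G\le c^*-\gamma_1$.

For the survival function $h$ of $\nu$, integrating \eqref{eq:mild} in $x$ gives $\int h(1-h)\,dx=c^*-\gamma_1$. By Theorem~\ref{thm:main}, the mean of $\int_{-R}^R\widehat u^N(1-\widehat u^N)\,dx$ converges to $\int_{-R}^Rh(1-h)\,dx$. Therefore
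\[
\limsup_N\E\int_{|x|>R}\widehat u^N(1-\widehat u^N)\,dx\le\int_{|x|>R}h(1-h)\,dx .
\]
For $R\ge A_{1/6}$, \eqref{eq:centre} shows that the integral in \eqref{eq:ui} is at most three times the integral on the left. This proves \eqref{eq:ui}.

\smallskip
\emph{Step 2: proof of \eqref{eq:ui} in models \textup{(P)} and \textup{(M)}.} Apply Lemma~\ref{lem:lyap} with $\phi(0)=\phi'(0)=0$ and $\phi''(x)=1\wedge(|x|-R)^+$. Then $\phi'(x)\ge(x-R-1)^+$ for $x\ge0$. The function $e_\phi$ is bounded uniformly in $R$, and for $|x|\le R/2$,
\[
e_\phi(x)\le\E[X^2;X>R/2]+\int_{|y|>R/2}y^2\,\Pi(dy).
\]
Foster's bound and the tightness of $(\widehat\mu^N)$ therefore give
\[
\lim_{R\to\infty}\limsup_N\E\int(|x-\med|-R-1)^+\,\mu^N(dx)=0 .
\]
Since $\med-m(\mu^N)$ is tight, \eqref{eq:ui} follows.

\smallskip
\emph{Step 3: conclusion.} By \eqref{eq:ui} and Theorem~\ref{thm:main}, $\nu$ has a finite mean and $W_1(\widehat\mu^N,\nu)\to0$ in probability. In particular $\bar\xi(t)-m(\mu^N_t)\to\int x\,\nu(dx)$ in probability for each $t$. This gives (a), and (b) follows by exchangeability \cite[Proposition~2.2]{Sz}.

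By Lemma~\ref{lem:limit}, $m(\mu^N_t)-m(\mu^N_0)\to ct$ in probability, so $\bar\xi(t)-\bar\xi(0)\to ct$ for each $t$. Let $\bar\Gamma$ be the average of the $N$ drivers. By the law of large numbers in $L^1$ and Doob's inequality, $\bar\Gamma(t)\to\gamma_1t$ locally uniformly in probability. The process $\bar\xi(t)-\bar\xi(0)-\bar\Gamma(t)$ is non-decreasing and has a continuous limit, so its convergence is also locally uniform. This proves (c).
\end{proof}

\section{Concluding remarks and open problems}

For non-lattice models the finite stationary systems approach a travelling wave whenever there is one to approach, and they choose the least speed. Several questions are not settled here. For exceptional drivers we do not know which of the minimal waves of Remark~\ref{rem:exc} occur as limit points, or whether the whole sequence converges. For lattice drivers we have not identified the law of the limit. Proposition~\ref{prop:tail} does not cover negative jumps so heavy that Cram\'er's condition fails. Adding a driver to the mixed model destroys the conservation law used in Section~\ref{sec:cons}. Finally, our arguments rely on compactness and give no rate of convergence in $N$.

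\appendix
\section{Three known results}\label{app}

\noindent\textbf{(A1) Supports} (see \cite[Section~24]{Sato}). Let $L$ be a L\'evy process and $t>0$. If $L$ has unbounded variation, then $\supp L(t)=\R$. If it has bounded variation and drift $d$, then $\supp L(t)=dt+\Sigma$, where $\Sigma$ is the closed additive semigroup generated by $0$ and the support of the L\'evy measure. Since $\Sigma-\Sigma$ is a group, it follows that $\supp L(t)-\supp L(t)$ is dense in $\R$ unless $L$ is lattice.

\medskip
\noindent\textbf{(A2) Cram\'er's theorem} (see \cite{CP}). For independent, identically distributed real random variables $Y_i$, with no moment assumption, and every $a\in\R$,
\[
\lim_{n\to\infty}\frac1n\log\Prob(Y_1+\dots+Y_n\ge an)=\inf_{\theta\ge0}\bigl(\log\E e^{\theta Y_1}-\theta a\bigr).
\]

\medskip
\noindent\textbf{(A3) The max-type equation} \cite[Theorem~1.1]{ABM}. Let $B$ be a real random variable which is not carried by $\ell\mathbb Z$ for any $\ell>0$. Suppose that, for some $\gamma>0$,
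\[
2\E e^{-\gamma B}=1<2\E e^{-\theta B}\qquad\text{for all }\theta\in[0,\gamma).
\]
Then there is a random variable $W\ge0$ such that every distribution function solving $F(x)=\E F(x+B)^2$ has the form $F(x)=\E\exp(-aWe^{-\gamma x})$ for some $a>0$. This is the case $T_1=T_2=e^{-B}$, $f(t)=F(-\log t)$ of the cited theorem, whose finiteness hypothesis holds at $\theta=0$.

\end{document}
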